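# The classical limit of wavefunction spreading in the Krylov basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Krylov state complexity is a phase space average of the Weyl symbol of the spreading operator. This symbol depends on $\hbar$, so the representation does not by itself determine the classical limit. We analyse the limit for Gaussian wave packets and polynomial Hamiltonians in any dimension, integrable or chaotic, with no assumption on the Lanczos coefficients. We prove that the state leaves the span of the first $N$ Krylov vectors at a sharp time, given by a logarithmic integral of the Christoffel function. As a result the rescaled Krylov index $\hbar n$ ceases to fluctuate, and it cannot decrease before half the period of the classical orbit. On a non-periodic orbit it never decreases. For Hamiltonians that are bounded below and at most quartic, the complexity equals $c(t)/\hbar+O(1)$ on an $\hbar$-independent time interval, with $c(t)$ determined by a complex classical trajectory. We also give a criterion for convergence at later times, and use it to solve the moving free packet. The results for the distribution of the index extend to the operator growth of the density matrix.

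## 1 Introduction

The Wigner–Weyl formulation writes quantum expectation values as integrals over classical phase space. When the symbol of an observable is independent of $\hbar$, its classical limit follows from that of the Wigner function. The problem is harder for observables built from the quantum dynamics itself.

Krylov complexity, introduced for operators in [1] and for states in [2], is such an observable. Pal, Pal and Kim [3] expressed the state complexity as

$$\mathcal C(t)=\int W(\mathbf x,t)\,\mathbb K(\mathbf x)\,d\mathbf x, \tag{1.1}$$

where $W$ is the Wigner function and $\mathbb K$ is the symbol of $\mathbf K=\sum_n n|K_n\rangle\langle K_n|$. They separated $\dot{\mathcal C}$ into a Liouville term and Moyal corrections, and constructed a double phase space version of (1.1) for operators. They also cautioned that this separation need not be an expansion of $\mathcal C$ in $\hbar$. Indeed, a wave packet reaches Krylov indices of order $1/\hbar$ in a time of order one, and the symbol $\mathbb K$ is not controlled there.

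Later work has followed two routes. A classical Krylov construction on phase space was studied in [4, 5]. For unitary maps, [4] proved correspondence for density matrices with a fixed classical distribution, but found none in its examples with pure coherent states. The second route treats the Krylov chain as a continuum [6, 7]. In [8, 9] it gives the leading complexity in holographic models, assuming that the Lanczos coefficients have smooth limits and that the packet follows a classical trajectory on the chain. The scaling of the coefficients themselves was studied much earlier, for extensive many-body systems, by Witte and Bessis [10].

Other related results include light-cone bounds on the chain [11] and a saturation bound from the Christoffel function [12]. Small relative fluctuations were found at late times when the Lanczos coefficients approach constants [13], and monotonic growth was observed in the large-size limit of a lattice model [14]. Coulomb gas methods were applied to the Lanczos coefficients in [15, 16], and proposed for the semiclassical problem in [9].

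The main point of this paper is that *localisation on the chain and monotonic growth follow from the fact that the classical orbit has not yet returned to its starting point*. We prove the following.

1. The probability of remaining in the $N$th Krylov subspace drops from one to zero at an explicit time $\tau_N$ (Theorem 2).
2. The index $\hbar n$ concentrates on a non-decreasing function of time up to half the classical period, and at all finite times if the orbit is not periodic (Theorems 4 and 6). For one degree of freedom, the first half period determines all later times (Proposition 5).
3. On an initial interval the limit can be computed from classical mechanics, with an $O(1)$ error in $\mathcal C$ (Theorem 8).

The statements about the mean $\mathcal C$ need a growth condition on the Hamiltonian, and we show that some such condition is necessary. Beyond the initial interval, our general results give limits along subsequences of $\hbar$. Proposition 9 gives a condition under which the limit is unique.

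The relation between travel time and exponential type that underlies Theorem 2 goes back to Krein and de Branges; see [17, 18]. Growth of polynomials at complex energies has also been used for one-sided bounds on transport [19] and on Krylov approximation [20]. Here we obtain matching upper and lower bounds for $\hbar$-dependent spectral measures, which may be purely discrete.

Section 2 fixes the setting, Section 3 derives the exit time, and Sections 4 and 5 apply it and compute the limit. Section 6 contains our conclusions. Three appendices supply the technical estimates.

## 2 Wave packets, Wigner function and the Krylov basis

In this section we define the distribution of the Krylov index and isolate the three properties of a wave packet that the next two sections use.

**Notations.** Operators are bold capitals, and $\mathbf x=(q,p)\in\mathbb R^{2d}$. The letters $C$ and $\gamma$ denote positive constants independent of $\hbar$, which may change from line to line. Estimates are for sufficiently small $\hbar$. We write $a\wedge b=\min(a,b)$.

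### 2.1 Distribution of the Krylov index

Let $\mathbf H$ be self-adjoint, and let the unit vector $\psi_0$ lie in the domain of all its powers. Denote its spectral measure by $\mu$, and put

$$\Psi(t)=e^{-it\mathbf H/\hbar}\psi_0,\qquad S(t)=\int e^{-itE/\hbar}\,d\mu(E).$$

For a function of energy, $\|\cdot\|$ is the norm of $L^2(\mu)$. The Krylov vectors are $K_n=\mathcal P_n(\mathbf H)\psi_0$, where the $\mathcal P_n$ are the orthonormal polynomials of $\mu$, and

$$\mathbf HK_n=a_nK_n+b_{n+1}K_{n+1}+b_nK_{n-1}.$$

Let $\Pi_N$ project onto the span of $K_0,\dots,K_N$. The Krylov index $n(t)$ is the random variable defined by

$$\operatorname{Prob}[n(t)\le N]=\|\Pi_N\Psi(t)\|^2=(2\pi\hbar)^d\sum_{n\le N}\int W^K_{nn}(\mathbf x)\,W(\mathbf x,t)\,d\mathbf x, \tag{2.1}$$

where $W^K_{nn}$ is the Wigner function of $K_n$ [3]. Its mean is $\mathcal C(t)$. If polynomials are not dense in $L^2(\mu)$, the missing probability is assigned to $n=\infty$. Since the $\mathcal P_n$ are real, $n(-t)$ and $n(t)$ have the same distribution.

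### 2.2 Three semiclassical conditions

We consider families $(\mathbf H,\psi_0)$ for which there are $E_0\in\mathbb R$ and $T\in(0,\infty]$ with the following properties.

- **(A1)** $\|(\mathbf H-E_0)\psi_0\|=O(\sqrt\hbar)$.
- **(A2)** On each compact subset of $(0,T)$, $|S(t)|\le e^{-\gamma/\hbar}$ for some $\gamma>0$.
- **(A3)** For each $\nu>0$ there is $R\ge1$ such that $\|\mathbf H^k\psi_0\|\le R^k$ for all $k\le\nu/\hbar$.

By a *wave packet* we mean the following data. The classical Hamiltonian $h$ is a real polynomial of degree $g$ on $\mathbb R^{2d}$. The operator $\mathbf H$ is any self-adjoint extension of its Weyl quantisation on Schwartz space. The state $\psi_0$ is a pure Gaussian with $\hbar$-independent squeezing, centred at a point $\mathbf x_0$ with $\nabla h(\mathbf x_0)\ne0$.

We set $E_0=h(\mathbf x_0)$ and let $T$ be the minimal period of the orbit $\mathbf x(t)$. If the orbit is not periodic, $T$ is its forward time of existence, so $T=\infty$ for a complete flow.

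**Proposition 1.** *Every wave packet satisfies (A1)–(A3). Moreover, for some $A$ and all $k$,*

$$\|\mathbf H^k\psi_0\|\le\big[A(1+k\hbar)^{g/2}\big]^k. \tag{2.2}$$

The proof is in Appendix A. There we also recall Hepp's theorem [21]: at fixed time, $\Psi(t)$ is within $O(\sqrt\hbar)$ of the Gaussian transported by the linearised classical flow. Replacing $W$ by this classical Gaussian changes (2.1) by $O(\sqrt\hbar)$, uniformly in $N$. The Moyal corrections therefore do not affect the limiting distribution of $\hbar n$. The difficulty lies in the functions $W^K_{nn}$.

## 3 Christoffel function and the exit time from a Krylov subspace

We now determine when $\Psi(t)$ leaves the range of $\Pi_N$. The Lanczos recursion plays no part in the argument.

### 3.1 Definition of the exit time

Choose any $\delta=\delta(\hbar)$ with $\delta\to0$ and $\delta\ge\hbar^{1/4}$. Define

$$\Lambda_N(E)=\sum_{n=0}^N\mathcal P_n(E)^2,\qquad \tau_N=\frac{\hbar}{2\pi}\int_{-\infty}^{\infty}\frac{\log\Lambda_N(E)}{(E-E_0)^2+\delta^2}\,dE. \tag{3.1}$$

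The reciprocal of $\Lambda_N$ is the Christoffel function. Clearly $0=\tau_0<\tau_1<\cdots$. In this section and in Section 4.1 we shift the energy so that $E_0=0$.

Since $\Lambda_N\ge1$ on $\mathbb R$, we can write $\Lambda_N=|\Theta_N|^2$ there, where $\Theta_N$ is a polynomial of degree $N$ with all its zeros in the open lower half plane. Put $u_N=\hbar\log|\Theta_N|$.

**Properties of $\Theta_N$.**

1. The Poisson formula, applied to each linear factor, gives for $y>0$
$$u_N(x+iy)=\frac y\pi\int\frac{u_N(E)\,dE}{(E-x)^2+y^2}\ge0,\qquad \tau_N=\frac{u_N(i\delta)}{\delta}. \tag{3.2}$$
2. The function $u_N(x+iy)$ is non-decreasing in $y\ge0$, because the distance to each zero increases.
3. Every polynomial $P$ of degree at most $N$ satisfies $|P(x\pm iy)|\le\|P\|\,|\Theta_N(x+iy)|$ for $y\ge0$. For $y=0$ this is the Cauchy–Schwarz inequality. The maximum principle for $P/\Theta_N$ gives the upper sign, and conjugating the coefficients of $P$ gives the lower one.
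4. $\|\Theta_N\|^2=N+1$.

We shall use the entire cut-off $\chi_\ell(z)=e^{-z^4/\ell^4}$. Condition (A1) and the elementary inequalities $1-e^{-x^4}\le|x|$ and $\operatorname{Re}(x+iy)^4\ge\frac12x^4-17y^4$ give

$$\|1-\chi_\ell\|\le C\sqrt\hbar/\ell,\qquad |\chi_\ell(x+iy)|\le e^{(17y^4-x^4/2)/\ell^4}. \tag{3.3}$$

### 3.2 Sharpness of the exit time

**Theorem 2.** *Assume (A1) and (A2), and fix $\varepsilon,t_{\max}>0$. The following hold uniformly in $N$ and in $|t|\le t_{\max}$.*

*(a) If $|t|\le\tau_N-\varepsilon$ and $N\le\hbar^{-2}$, then $\operatorname{Prob}[n(t)\ge N]=O(\hbar^{1/4})$.*

*(b) If $\tau_N+\varepsilon\le|t|\le T-\tau_N-\varepsilon$, then $\operatorname{Prob}[n(t)\le N]=O(\hbar^{1/8})$.*

**Proof of (a).** Take $t\ge0$, drop the index on $\Theta$ and $u$, and write $\Theta^*(z)=\overline{\Theta(\bar z)}$. Put $\ell=\hbar^{3/8}$, $y=\hbar^{3/4}$ and $f(z)=\chi_\ell(z)e^{-itz/\hbar}$. Define

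$$P(E)=\frac1{2\pi i}\int_{\mathbb R}f(z)\left[\frac{\Theta(E)}{\Theta(z)}-\frac{\Theta^*(E)}{\Theta^*(z)}\right]\frac{dz}{z-E}.$$

The bracket vanishes at $E=z$, so $P$ is a polynomial of degree at most $N-1$.

For real $E$, indent the contour above $z=E$. Move the first term to $\mathbb R+iy$ and the second to $\mathbb R-iy$. The only pole crossed is $z=E$ in the second term, and it contributes $f(E)$. Hence

$$|P(E)-f(E)|\le\frac{|\Theta(E)|}{2\pi y}\sum_\pm\int|f(x\pm iy)|\,e^{-u(x+iy)/\hbar}\,dx. \tag{3.4}$$

Since $y\le\delta$, we have $|E-x-iy|\le|E-i\delta|(1+|x|/\delta)$. Thus (3.2) gives

$$u(x+iy)\ge \frac{y\,\tau_N}{(1+|x|/\delta)^2}.$$

There is therefore $\kappa>0$, depending only on $\varepsilon$ and $t_{\max}$, such that $u(x+iy)\ge(t+\varepsilon/2)y$ for $|x|\le\kappa\delta$. For $|x|>\kappa\delta$ we use $u\ge0$ together with

$$\frac{x^4}{4\ell^4}\ge\frac{\kappa^4}{4}\hbar^{-1/2}\ge(t+\varepsilon)\frac y\hbar .$$

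In both ranges, (3.3) bounds the integrand of (3.4) by $C\exp(-\frac\varepsilon2\hbar^{-1/4}-x^4/4\ell^4)$. Property 4 now yields

$$\|P-f\|\le C\sqrt{N+1}\;y^{-1}\exp\!\big(-\tfrac\varepsilon2\hbar^{-1/4}\big).$$

Also $\|f-e^{-itE/\hbar}\|=O(\hbar^{1/8})$ by (3.3). So $\Psi(t)$ lies within $O(\hbar^{1/8})$ of the range of $\Pi_{N-1}$. ∎

**Proof of (b).** Take $t>0$. We must bound $\int Pe^{-itE/\hbar}d\mu$ uniformly over polynomials with $\deg P\le N$ and $\|P\|=1$.

We first select a height at which $u$ is nearly constant. The positive measure

$$d\sigma(E)=\frac{u(E)\,dE}{\pi(E^2+\delta^2)}$$

has mass $\tau_N\le t_{\max}$. The function $D(r)=\int r|E|(E^2+r^2)^{-1}d\sigma$ satisfies $\int_0^\infty D(r)\,dr/r=\pi\tau_N/2$. Hence some $r\in[\delta,\sqrt\delta]$ obeys

$$D(r)\le\eta:=\frac{\pi t_{\max}}{\log(1/\delta)}.$$

Both $r$ and $\eta$ tend to zero. Write $\xi=|x|/r$. Using $\delta\le r$ and $|E-ir|\le|E-x-ir|(1+\xi)$, we find

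$$\frac{u(x+ir)}r\le\int\left[1+\frac{2Ex-x^2}{(E-x)^2+r^2}\right]d\sigma\le\tau_N+2\eta\,\xi(1+\xi)^2. \tag{3.5}$$

Now take $\ell^4=\hbar r^3/\eta$ and $f=P\chi_\ell$. By (3.3) and Cauchy–Schwarz, replacing $P$ by $f$ changes the integral by at most $C\sqrt\hbar/\ell=O(\hbar^{1/16})$. Properties 2 and 3, with (3.3) and (3.5), give

$$|f(x+iy)|\le\exp\Big[\frac r\hbar(\tau_N+C_0\eta)-\frac{x^4}{4\ell^4}\Big],\qquad|y|\le r,$$

where $C_0=\sup_{\xi\ge0}\,[2\xi(1+\xi)^2+17-\xi^4/4]$.

Write $f(E)=\int\hat f(s)e^{isE/\hbar}ds$. Shifting the contour in the inversion formula to $\operatorname{Im}E=-r\operatorname{sgn}s$ gives

$$|\hat f(s)|\le\frac C\hbar\exp\Big[\frac r\hbar(\tau_N+C_0\eta-|s|)\Big].$$

It remains to estimate

$$\int fe^{-itE/\hbar}d\mu=\int\hat f(s)\,S(t-s)\,ds.$$

For $|s|\le\tau_N+\varepsilon/2$, the time $t-s$ lies in $[\varepsilon/2,(T-\varepsilon/2)\wedge2t_{\max}]$. There $|S|\le e^{-\gamma/\hbar}$, while $|\hat f|\le e^{o(1/\hbar)}$ because $r\to0$. For the remaining $s$ we use $|S|\le1$. Once $C_0\eta\le\varepsilon/4$, their contribution is at most $Cr^{-1}e^{-\varepsilon r/4\hbar}$. Since $r\ge\hbar^{1/4}$, both contributions are smaller than any power of $\hbar$. ∎

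## 4 Measures of spreading in the classical limit

Theorem 2 gives the time as a function of the Krylov index. We now invert this relation, first for the distribution of the index and then for its mean.

### 4.1 Concentration and monotonic growth

The inversion requires that $\tau_N$ have no long flat stretches.

**Lemma 3.** *Assume (A3). Given $\alpha,\bar\nu,t_{\max}>0$, there is $\varepsilon>0$ such that $\tau_{N'}\ge\tau_N+\varepsilon$ whenever $\hbar N+\alpha\le\hbar N'\le\bar\nu$ and $\tau_N\le t_{\max}$.*

**Proof.** The product $b_1\cdots b_{N'}$ is the least norm of a monic polynomial of degree $N'$, so it is at most $R^{N'}$. Its reciprocal is the modulus of the leading coefficient of $\Theta_{N'}$. For $Y\ge1$ and $z$ in the lower half plane, $Y\le|iY-z|\le Y|i-z|$. Therefore

$$u_{N'}(iY)\ge\hbar N'\log(Y/R),\qquad u_N(iY)\le u_N(i)+\hbar N\log Y .$$

By (3.2), $u_N(i)\le\tau_N$. Since $u_{N'}\ge u_N$ on $\mathbb R$, (3.2) also gives

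$$\tau_{N'}-\tau_N\ge\frac{u_{N'}(iY)-u_N(iY)}Y\ge\frac{\alpha\log Y-\bar\nu\log R-t_{\max}}Y .$$

The right side is positive for a sufficiently large fixed $Y$. ∎

Define the non-decreasing function

$$N(t)=\sup\{N:\tau_N\le t\}.$$

**Theorem 4.** *Assume (A1)–(A3). For every $\bar\nu>0$ and every finite $t\in[0,T/2]$,*

$$\hbar n(t)\wedge\bar\nu-\hbar N(t)\wedge\bar\nu\longrightarrow0\quad\text{in probability}. \tag{4.1}$$

*Every sequence $\hbar\to0$ has a subsequence along which $\hbar n(t)\to c(t)$ in probability for all these $t$. The limit $c$ is a deterministic, continuous, non-decreasing function with values in $[0,\infty]$.*

**Proof.** Fix $\alpha>0$ and $t_{\max}\ge t$. Put $L=\lceil\alpha/\hbar\rceil$, $M=\lfloor\bar\nu/\hbar\rfloor$ and $N_1=N(t)\wedge M$. Take $\varepsilon\le1$ from Lemma 3, applied with $t_{\max}+1$.

Suppose that $N_1+L+1\le M$ and that this Krylov index exists. Then $\tau_{N_1+1}>t$, and hence $\tau_{N_1+L+1}>t+\varepsilon$. Theorem 2(a) gives $n(t)\le N_1+L$ with probability tending to one. In the other cases $n(t)\wedge M\le N_1+L$ holds trivially.

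If $N_1\ge L$, then $\tau_{N_1-L}\le t-\varepsilon$, and so $t\le T-t\le T-\tau_{N_1-L}-\varepsilon$. Theorem 2(b) gives $n(t)>N_1-L$ with probability tending to one. If $N_1<L$ this inequality is trivial. Since $\alpha$ is arbitrary, (4.1) follows.

The inequality $\tau_{N_1+L+1}>t+\varepsilon$ also shows that $\hbar N(\cdot)\wedge\bar\nu$ increases by at most $\alpha+O(\hbar)$ on $[t,t+\varepsilon]$. These monotone functions are thus asymptotically equicontinuous. The Arzelà–Ascoli argument, diagonalised over $\bar\nu$ and $t_{\max}$, gives the last assertion. ∎

For a non-periodic orbit of a complete flow, chaotic or not, the theorem covers all finite times.

### 4.2 One degree of freedom

For bounded motion in one dimension, the setting of [3], the generic orbit is periodic. Here the restriction on $t$ can be removed.

**Proposition 5.** *For a wave packet with $d=1$ on an orbit of period $T$, (4.1) holds for every real $t$, with $N(t)$ replaced by $N(\hat t)$, where $\hat t=\operatorname{dist}(t,T\mathbb Z)$.*

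**Proof.** Write $t=kT+s$ with $|s|=\hat t$. The linearised flow over the time $kT$ has determinant one and fixes the velocity vector at $\mathbf x_0$. It is therefore a shear, generated by a multiple of $[\nabla h(\mathbf x_0)\cdot(\mathbf x-\mathbf x_0)]^2$.

Let $\mathbf L$ be the quantisation of $\nabla h(\mathbf x_0)\cdot(\mathbf x-\mathbf x_0)/\sqrt\hbar$. It is independent of $\hbar$ in the Fock representation whose vacuum is $\psi_0$. By Hepp's theorem, for some real $\kappa$ and up to a phase,

$$\Psi(kT)=e^{-i\kappa\mathbf L^2}\psi_0+O(\sqrt\hbar).$$

The vectors $e^{-iv\mathbf L}\psi_0$ span a dense subspace of the cyclic subspace of $\mathbf L$. Given $\eta>0$, we can therefore approximate $e^{-i\kappa\mathbf L^2}\psi_0$ within $\eta$ by a fixed finite sum $\sum_j\lambda_je^{-iv_j\mathbf L}\psi_0$.

On fixed Schwartz vectors of the Fock representation, $(\mathbf H-E_0)/\sqrt\hbar=\mathbf L+O(\sqrt\hbar)$. By Duhamel's formula, $e^{-iv_j\mathbf L}\psi_0$ then equals $\Psi(\sqrt\hbar v_j)$ up to a phase and an error $O(\sqrt\hbar)$. Applying $e^{-is\mathbf H/\hbar}$, we see that $\Psi(t)$ is within $\eta+o(1)$ of a finite combination of the vectors $\Psi(s+\sqrt\hbar v_j)$ with bounded coefficients.

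The two applications of Theorem 2 in the preceding proof hold for each of these vectors, with $\varepsilon/2$ in place of $\varepsilon$. Use the triangle inequality, let $\hbar\to0$, and then let $\eta\to0$. ∎

The limiting complexity thus retraces its growth during the second half period and vanishes at $t=T$. In particular, the bound $T/2$ in Theorem 4 cannot be improved.

### 4.3 Krylov state complexity

To pass to the mean we must exclude a small probability at very large $n$. Call $\mathbf H$ *stable quartic* if $g\le4$ and $\mathbf H$ is bounded below uniformly in $\hbar$. Examples are anharmonic oscillators, double wells, the $x^2y^2$ model and $\phi^4$ theory on a finite lattice.

Appendix B shows that, for such a Hamiltonian and any $t_{\max}$, there are $\nu_*>1$ and $\gamma>0$ with

$$\operatorname{Prob}[\hbar n(t)>\nu]\le\nu^{-\gamma/\hbar},\qquad\nu\ge\nu_*,\quad|t|\le t_{\max}. \tag{4.2}$$

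**Theorem 6.** *For a wave packet with stable quartic $\mathbf H$ and finite $t\in[0,T/2]$, the quantity $\hbar N(t)$ is bounded and*

$$\mathcal C(t)=N(t)+o(1/\hbar),\qquad\operatorname{Var}n(t)=o(1/\hbar^2).$$

*In particular, $\liminf_{\hbar\to0}\hbar[\mathcal C(t_2)-\mathcal C(t_1)]\ge0$ for $0\le t_1\le t_2\le T/2$. For periodic orbits with $d=1$, the displayed relations hold for all $t$, with $N(\hat t)$ in place of $N(t)$.*

**Proof.** Take $\bar\nu=\nu_*+2$ in (4.1). With (4.2), this forces $\hbar N(t)\le\nu_*+1$. The bound (4.2) also makes $(\hbar n)^2$ uniformly integrable, so $\hbar n(t)-\hbar N(t)\to0$ in mean square. The last assertion follows in the same way from Proposition 5. ∎

**A growth condition is necessary.** Take $h=p+p^3$ and the standard coherent state at the origin. The classical motion is uniform, so $T=\infty$. The spectral density at $E=p+p^3$ is

$$w(E)=\frac{e^{-p^2/\hbar}}{\sqrt{\pi\hbar}\,(1+3p^2)},$$

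so that $\log(1/w)\le(\hbar^{-1}+3)p^2$. Write $\log\Lambda_N=\log(\Lambda_Nw)+\log(1/w)$ in (3.1), and apply Jensen's inequality to the first term. This gives

$$\tau_N\le\frac\hbar{2\delta}\log\frac{N+1}{\pi\delta}+\frac{1+3\hbar}{2\pi}\int\frac{1+3p^2}{(1+p^2)^2}\,dp .$$

The integral equals $2\pi$, so $\tau_N\le1+o(1)$ for $N\le\exp(\hbar^{-1/2})$. By Theorem 2(b), for each $t>1$ the index exceeds $\exp(\hbar^{-1/2})$ with probability tending to one.

### 4.4 Krylov operator complexity and the double phase space

Consider the Liouvillian $[\mathbf H,\cdot\,]$ with the Hilbert–Schmidt inner product and the initial operator $|\psi_0\rangle\langle\psi_0|$. On Schwartz kernels the Liouvillian is the Weyl quantisation of $h(q,p)-h(q',-p')$. Up to the sign convention for $p'$, this is the double Weyl symbol found in [3].

The initial kernel is Gaussian, so this pair is a wave packet with $2d$ degrees of freedom, energy zero and the same $T$. Theorems 2 and 4 therefore apply to the operator Krylov basis as well. Theorem 6 does not, since the Liouvillian is not bounded below.

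## 5 Classical dynamics and the leading term of the complexity

We now compute the limit. We first treat every wave packet on an initial time interval, and then give a criterion that covers later times.

### 5.1 The limit from a complex classical trajectory

Choose linear canonical coordinates centred at $\mathbf x_0$ in which $\psi_0$ is the standard Gaussian. Write $h=h(\bar z,z)$ with $z=(q+ip)/\sqrt2$, and let $\kappa_m$ be the cumulants of $\mu$.

Appendix C shows that $\hbar^{1-m}\kappa_m$ tends to a sum $f_m$ of tree diagrams, and that

$$F(s)=\sum_{m\ge1}\frac{f_m\,s^m}{m!}$$

converges near $s=0$. In particular, $f_1=E_0$ and $f_2=\frac12|\nabla h(\mathbf x_0)|^2>0$.

As usual, the trees are generated by iterating the classical equations. Here these are

$$z(v)=\int_0^v\partial_{\bar z}h\,dv',\qquad\bar z(v)=\int_v^s\partial_zh\,dv',\qquad F'(s)=h(0,z(s)),$$

with $z$ and $\bar z$ treated as independent. Thus $F'(s)$ is the energy of the imaginary-time trajectory with $z(0)=0$ and $\bar z(s)=0$.

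Let $I$ be the Legendre transform of $F$ near $E_0$, so that $I'$ is the inverse function of $F'$. Let $\langle\cdot\rangle$ denote the average over $\theta\in[0,2\pi]$. Define $a(\nu,s)$ and $B(\nu,s)$ by

$$\big\langle I'(a+2\sqrt B\cos\theta)\big\rangle=s,\qquad\big\langle\sqrt B\cos\theta\;I'(a+2\sqrt B\cos\theta)\big\rangle=\nu. \tag{5.1}$$

The left sides are analytic in $(a,B)$, and their Jacobian matrix at $(E_0,0)$ is $f_2^{-1}$ times the identity. There is therefore a unique analytic solution near $\nu=s=0$ with $(a,B)$ near $(E_0,0)$. When $s$ is omitted it is zero, and primes on $a$ and $B$ denote $\nu$-derivatives.

**Proposition 7.** *For every wave packet there is $\nu_0>0$ such that, uniformly for $n\hbar\le\nu_0$,*

$$a_n=a(n\hbar)+O(\hbar),\qquad b_n^2=B(n\hbar)+O(\hbar),$$

$$a_{n+1}-a_n=\hbar\,a'(n\hbar)+O(\hbar^2),\qquad b_{n+1}^2-b_n^2=\hbar\,B'(n\hbar)+O(\hbar^2).$$

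The limiting equations are those of [10], where the input is an exact cumulant generating function. For an anharmonic Hamiltonian that function need not exist. The proof in Appendix C avoids it, and also controls the increments, which we need next.

**Theorem 8.** *For every wave packet there is $t_0>0$, independent of $\hbar$, such that*

$$t=\int_0^{c(t)}\frac{d\nu}{\sqrt{4B(\nu)-(E_0-a(\nu))^2}} \tag{5.2}$$

*defines an analytic function $c$ on $[0,t_0]$ with the following property. For each $\bar\nu\ge\nu_0$, the variable $\hbar n(t)\wedge\bar\nu$ has mean $c(t)+O(\hbar)$ and variance $O(\hbar)$, uniformly on $[0,t_0]$. If $\mathbf H$ is stable quartic, then*

$$\mathcal C(t)=\frac{c(t)}\hbar+O(1),\qquad\operatorname{Var}n(t)=O(1/\hbar). \tag{5.3}$$

**Proof.** Let $\mathbf J$ be the Lanczos matrix restricted to the sites $0\le n\le N_0=\lfloor\nu_0/\hbar\rfloor-1$. By Proposition 7, $\|\mathbf J\|\le C$. The amplitude of $e^{-it\mathbf J/\hbar}K_0$ on the last site is at most $\sum_{k\ge N_0}(Ct/\hbar)^k/k!$. This is $O(e^{-\gamma/\hbar})$ for $t\le\nu_0/10C$. By Duhamel's formula, $e^{-it\mathbf J/\hbar}K_0$ and $\Psi(t)$ then differ by an exponentially small vector.

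Let $\mathbf X(t)$ be the Heisenberg evolution of $\hbar\mathbf K$ under $\mathbf J$. We use the Ehrenfest identity of [7], $\ddot{\mathbf X}(0)=-\hbar^{-1}[\mathbf J,[\mathbf J,\mathbf K]]$. This matrix is symmetric and tridiagonal. Its diagonal entries are $2(b_{n+1}^2-b_n^2)/\hbar$, except at the last site, and its off-diagonal entries are $(a_{n+1}-a_n)b_{n+1}/\hbar$. The last site contributes an exponentially small term. Proposition 7 thus gives

$$\ddot{\mathbf X}(t)K_0=G(\mathbf X(t))K_0+a'(\mathbf X(t))(\mathbf J-E_0)K_0+O(\hbar), \tag{5.4}$$

where $G=2B'+a'(E_0-a)$.

Let $c$ solve $\ddot c=G(c)$ with $c(0)=\dot c(0)=0$. Since $G(0)=2f_2>0$, it increases and stays in $[0,\nu_0]$ if $t_0$ is small. Its first integral is $\dot c^2=4B-(E_0-a)^2$, which is (5.2).

Put $y(t)=(\mathbf X(t)-c(t))K_0$. Then $y(0)=0$ and $\|\dot y(0)\|=b_1=O(\sqrt\hbar)$. By (5.4), (A1) and the spectral theorem, $\|\ddot y\|\le C\|y\|+C\sqrt\hbar$. Grönwall's inequality gives $\|y\|^2=O(\hbar)$, which bounds the variance.

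For the mean, put $m(t)=\langle K_0|y(t)\rangle$, and expand $G$ and $a'$ in (5.4) about $c(t)$:

$$\ddot m=G'(c)\,m+a'(c)(a_0-E_0)+O\big(\|y\|^2+\sqrt\hbar\,\|y\|+\hbar\big)=G'(c)\,m+O(\hbar).$$

Since $m(0)=\dot m(0)=0$, we obtain $m=O(\hbar)$. In the stable quartic case, (4.2) removes the cut-off $\bar\nu$ at an exponentially small cost. ∎

For wave packets on $[0,t_0]$, this proves the trajectory formula that [8, 9] use under smoothness and localisation assumptions. Expanding it gives

$$c(t)=f_2t^2+\frac1{12}\Big(2f_4-\frac{3f_3^2}{f_2}\Big)t^4+O(t^6).$$

As a check, a coherent state of the unit-frequency oscillator has $f_m=E_0$ for all $m$, and the series agrees with the known result $4E_0\sin^2(t/2)$. For the density matrix of Section 4.4, the first part of Theorem 8 holds with $F(s)$ replaced by $F(s)+F(-s)$.

### 5.2 The limit at later times

The exit time remains useful when the Lanczos coefficients have no smooth limit. In this subsection we do not shift the energy.

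**Proposition 9.** *Assume (A1)–(A3), and suppose that*

$$U_\nu(y)=\lim_{\hbar\to0}u_{\lfloor\nu/\hbar\rfloor}(E_0+iy)$$

*exists for all $\nu\ge0$ and $y>0$. Put $\tau(\nu)=\lim_{y\downarrow0}U_\nu(y)/y$. Then, for every finite $t\in[0,T/2]$,*

$$\hbar n(t)\longrightarrow c(t)=\sup\{\nu:\tau(\nu)\le t\}\quad\text{in probability}.$$

**Proof.** By (3.2), $U_\nu(y)/y$ is monotone in $y$ and in $\nu$, so $\tau(\nu)\in[0,\infty]$ exists and is non-decreasing. Let $\delta(\hbar)$ tend to zero so slowly that $\tau_{\lfloor\nu/\hbar\rfloor}\to\tau(\nu)$ for all rational $\nu$. By Lemma 3, $\tau$ is strictly increasing where it is finite. Thus $\tau(\nu)<t$ for $\nu<c(t)$, and $\tau(\nu)>t$ for $\nu>c(t)$. Hence $\hbar N(t)\to c(t)$, and Theorem 4 applies. ∎

**Relation with the equilibrium measure.** Suppose there is a continuous function $I$ on a closed interval $\Sigma$, growing faster than $\log|E|$ and vanishing at $E_0$, such that for each $\nu$

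$$\|P\|=e^{o(1/\hbar)}\sup_\Sigma|P|\,e^{-I/2\hbar}\qquad\text{uniformly for }\deg P\le\nu/\hbar. \tag{5.5}$$

Let $\rho_\nu$ minimise $\int I\,d\rho-\iint\log|E-E'|\,d\rho\,d\rho$ among positive measures of mass $\nu$ on $\Sigma$.

By properties 3 and 4, $u_N(z)=\hbar\log\sup_P(|P(z)|/\|P\|)+o(1)$ for $N=\lfloor\nu/\hbar\rfloor$ and $\operatorname{Im}z>0$. The weighted Bernstein–Walsh inequality and the asymptotics of weighted Fekete polynomials [22, Ch. III] identify the limit of this expression. It is $\int\log|z-E|\,d\rho_\nu(E)$ plus the constant that makes it equal to $I/2$ on the support of $\rho_\nu$.

Proposition 9 therefore applies. If $\rho_\nu$ has a continuous positive density near $E_0$, the normal derivative of the potential gives

$$\tau(\nu)=\pi\rho_\nu(E_0). \tag{5.6}$$

The support may have any number of components.

**Example: the moving free packet.** Let $h=p^2/2$, and take the standard Gaussian with mean momentum $p_0>0$. The function $P(p^2/2)e^{-(p-p_0)^2/2\hbar}$ is a combination of the first $2N+1$ Hermite functions of $(p-p_0)/\sqrt\hbar$. Its supremum and $L^2$ norms agree up to powers of $N$ and $\hbar$. So (5.5) holds on $[0,\infty)$ with $I(E)=(\sqrt{2E}-p_0)^2$.

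Since $I$ is convex, a solution of (5.1) with $s=0$ and $a>2\sqrt B$ gives the support $[a-2\sqrt B,a+2\sqrt B]$ of $\rho_\nu$. With $E_\theta=a+2\sqrt B\cos\theta$, the density is [22, Ch. IV]

$$\rho_\nu(E)=\frac{\sqrt{4B-(E-a)^2}}{2\pi}\left\langle\frac{I'(E_\theta)-I'(E)}{E_\theta-E}\right\rangle .$$

Write the endpoints as $p_\pm^2/2$, and put $k(\theta)=(p_-^2\cos^2\theta+p_+^2\sin^2\theta)^{1/2}$. The first equation in (5.1) becomes $\langle1/k\rangle=1/p_0$. This says that $p_0$ is the arithmetic–geometric mean of $p_-$ and $p_+$, which fixes $p_-\in(0,p_0)$ for each $p_+>p_0$. The second equation and (5.6) then give

$$c=\tfrac12\langle k^2-p_0k\rangle,\qquad t=\sqrt{(p_+^2-p_0^2)(p_0^2-p_-^2)}\;\Big\langle\frac1{k(k+p_0)}\Big\rangle .$$

By Proposition 9 and (4.2), these complete elliptic integrals parametrise $\lim\hbar\,\mathcal C(t)$ for all $t>0$. As $p_+\to p_0$ they give $c\sim p_0^2t^2/2$. As $p_+\to\infty$ they give $t\sim p_+/p_0$ and $c\sim p_+^2/4$, so that $c\sim p_0^2t^2/4$.

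## 6 Discussions and conclusions

We have shown that, in the classical limit, the Krylov index of a wave packet is obtained by inverting the exit time (3.1). Its concentration and monotonic growth require no regularity of the Lanczos coefficients. For stable quartic Hamiltonians, (5.3) identifies the leading term of the phase space average (1.1) on an initial interval and bounds the quantum correction. We close with some consequences and open questions.

**Uniqueness of the limit.** For a general anharmonic potential and $t>t_0$, we have not proved that different subsequences give the same $c(t)$. Proposition 9 reduces this to a time-independent problem about the growth of the Krylov polynomials. That problem involves exponentially small spectral weights far from $E_0$.

**Harmonics of the Wigner function.** In [3], Krylov complexity is placed in one class with measures based on the harmonics of the Wigner function. Proposition 5 shows a limit to this analogy. After each period an anharmonic packet is generically sheared further, yet $\hbar\,\mathcal C$ returns to zero.

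**Longer times and other classical limits.** Our times are fixed as $\hbar\to0$, so the behaviour at the Ehrenfest time remains open. On the other hand, Theorems 2 and 4 make no reference to phase space. They apply to many-body quenches and thermofield double states, with $\hbar$ replaced by the inverse size or central charge, whenever (A1)–(A3) can be verified.

## Appendix A: Estimates for wave packets

We prove Proposition 1 in the coordinates of Section 5.1, where $\psi_0$ is the Fock vacuum. The Hamiltonian is a normal-ordered polynomial in $\sqrt\hbar$ times the creation and annihilation operators. Its coefficients are those of $h$ up to $O(\hbar)$, which gives (A1).

The vector $\mathbf H^j\psi_0$ contains at most $gj$ quanta. On such vectors $\mathbf H$ has norm at most $A(1+j\hbar)^{g/2}$. This gives (2.2) and (A3).

For (A2) we need exponential localisation about the orbit. Related results for Schrödinger operators appear in [23], and we give a direct proof for the present class. Let $\Phi(t)$ be $\Psi(t)$ displaced by $-\mathbf x(t)$, with a suitable phase. When tested against Schwartz vectors, it satisfies $i\hbar\dot\Phi=\mathbf H_t\Phi$, where $\mathbf H_t$ quantises

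$$h(\mathbf x(t)+\mathbf x)-h(\mathbf x(t))-\nabla h(\mathbf x(t))\cdot\mathbf x .$$

Only degrees $2,\dots,g$ occur. On fixed Schwartz vectors the terms above degree two are $O(\hbar^{3/2})$. Duhamel's formula then gives Hepp's theorem in the form quoted in Section 2.

Let $\Phi_m$ be the component of $\Phi$ with $m$ quanta, and put $M=\lfloor1/\hbar\rfloor$. The block of $\mathbf H_t$ between the sectors $m$ and $m'$ vanishes for $|m-m'|>g$. On a compact time interval, its norm is at most $C\hbar\,[(m\wedge m')+1]$ when $m\wedge m'<M$.

For $0<\lambda(t)\le1$, define

$$\omega_m=e^{\lambda(m\wedge M)},\qquad Y=\sum_m\omega_m\|\Phi_m\|^2 .$$

Since $Y$ equals $e^{\lambda M}$ plus a finite sum, the weak equation suffices to differentiate it:

$$\dot Y=\dot\lambda\sum_m(m\wedge M)\,\omega_m\|\Phi_m\|^2+\frac1\hbar\sum_{m,m'}(\omega_m-\omega_{m'})\operatorname{Im}\langle\Phi_m|\mathbf H_t|\Phi_{m'}\rangle .$$

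The difference of weights vanishes unless $m\wedge m'<M$. For $|m-m'|\le g$, its modulus is at most $C\lambda(\omega_m\wedge\omega_{m'})$. The second term is therefore at most

$$C_1\lambda\sum_m\big[(m\wedge M)+1\big]\,\omega_m\|\Phi_m\|^2.$$

Choosing $\lambda=e^{-C_1t}$ gives $\dot Y\le C_1\lambda Y$, and hence $Y\le e$.

Up to a phase, $S(t)$ is the overlap of $\Phi(t)$ with a coherent state whose number distribution is Poisson with mean $|\mathbf x(t)|^2/2\hbar$. The Cauchy–Schwarz inequality with weights $\omega_m$ gives

$$|S(t)|^2\le e\left[\exp\Big(-\frac{(1-e^{-\lambda})|\mathbf x(t)|^2}{2\hbar}\Big)+e^{-\lambda M}\right].$$

On compact subsets of $(0,T)$ the orbit stays away from its initial point, the origin. This proves (A2). ∎

## Appendix B: Tail of the Krylov distribution

We prove (4.2). Shift $\mathbf H$ so that $\mathbf H\ge0$, enlarge $A$ accordingly, and put $w=(2eA)^{-1/2}$. By (2.2) and $x^{2k}/(2k)!\le e^x$,

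$$\big\|\cosh(w\sqrt{\mathbf H}/\hbar)\psi_0\big\|\le\sum_k(Aw^2)^k\frac{(\hbar^{-1}+k)^{2k}}{(2k)!}\le2e^{1/\hbar}.$$

Hence $\varphi(v)=\cos(v\sqrt{\mathbf H}/\hbar)\psi_0$ is holomorphic in the strip $|\operatorname{Im}v|<w$, with norm at most $2e^{1/\hbar}$.

Let $N=\lfloor\nu/\hbar\rfloor$. The function $(1-\Pi_N)\varphi$ vanishes to order $2N+2$ at $v=0$. The map $\zeta=\tanh(\pi v/4w)$ takes the strip onto the unit disc. For $|\operatorname{Im}v|\le w/2$ it satisfies $1-|\zeta|^2\ge\frac12e^{-\pi|\operatorname{Re}v|/2w}$. In this narrower strip, the Schwarz lemma gives

$$\|(1-\Pi_N)\varphi(v)\|\le2e^{1/\hbar}\exp\Big(-\frac\nu{2\hbar}e^{-\pi|\operatorname{Re}v|/2w}\Big). \tag{B.1}$$

For $t>0$, the Fresnel integral and the spectral theorem give

$$\Psi(t)=\frac1{\sqrt{4\pi i\hbar t}}\int_\Gamma e^{iv^2/4\hbar t}\,\varphi(v)\,dv ,$$

where $\Gamma$ is the contour $v=s+i\operatorname{sgn}(s)\,(|s|\wedge\frac w2)$, $s\in\mathbb R$. On $\Gamma$ the exponential has modulus $\exp[-|s|(|s|\wedge\frac w2)/2\hbar t]$. The kernel therefore has bounded total mass for $t\le t_{\max}$.

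For large $\nu$, split the integral at $|s|=(w/\pi)\log\nu$. Use (B.1) on the inner part and the decay of the kernel on the outer part. The result is

$$\|(1-\Pi_N)\Psi(t)\|\le Ce^{1/\hbar}\Big[e^{-\sqrt\nu/2\hbar}+\nu^{-w^2/(4\pi\hbar t)}\Big].$$

This implies (4.2) for a sufficiently large $\nu_*$. ∎

## Appendix C: Cumulants and Lanczos coefficients

We prove Proposition 7 in four steps.

**Tree bound.** By Wick's theorem, $\kappa_m$ is the sum of the connected complete contractions of $m$ ordered vertices. Each vertex is a normal-ordered monomial of $\mathbf H$, and each line carries a factor $\hbar$.

Fix the monomials. This fixes the number $m-1+k$ of lines. A connected contraction contains a spanning tree, which can be chosen together with its legs in at most $m^{m-2}g^{2(m-1)}$ ways. The remaining legs can be paired in at most $(gm)^k$ ways. For $m\le1/g\hbar$ and $k\ge1$, we have $(gm\hbar)^k\le gm\hbar$.

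Let $f_m$ be the sum of the terms with $k=0$, with the coefficients of $h$ at the vertices. The $O(\hbar)$ corrections to these coefficients cost a factor $O(m\hbar)$ in the same bound. Summing over monomials and using $m^m\le e^mm!$, we obtain

$$|f_m|\le C^mm!,\qquad|\hbar^{1-m}\kappa_m-f_m|\le\hbar\,C^mm!\quad(m\le1/g\hbar).$$

Consequently, on a fixed disc about $s=0$,

$$F_\hbar(s):=\sum_{m\le1/g\hbar}\hbar^{1-m}\kappa_m\frac{s^m}{m!}=F(s)+O(\hbar).$$

**Toda recursion.** We use the Toda form of the moment method [10, 24]. Let $Z=e^{F_\hbar/\hbar}$ and $\mathcal D=\hbar\partial_s$. Put $\Delta_n=\det(\mathcal D^{i+j}Z)_{0\le i,j<n}$, with $\Delta_0=1$, and define

$$B_n=\frac{\Delta_{n+1}\Delta_{n-1}}{\Delta_n^2},\qquad A_n=\mathcal D\log\frac{\Delta_{n+1}}{\Delta_n},\qquad B_0=0.$$

For $k\le1/g\hbar$, the number $\mathcal D^kZ(0)$ is exactly the $k$th moment of $\mu$. Hence $A_n(0)=a_n$ and $B_n(0)=b_n^2$ whenever $2n+1\le1/g\hbar$.

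In the rest of this appendix primes denote $s$-derivatives. Jacobi's determinant identity gives $B_n=\mathcal D^2\log\Delta_n$, and so

$$B_{n+1}-B_n=\hbar A_n',\qquad A_n-A_{n-1}=\hbar(\log B_n)',\qquad A_0=F_\hbar'. \tag{C.1}$$

Summing twice, we find that $\beta_n=B_n/(n\hbar)$ obeys

$$\beta_n=F_\hbar''+\hbar\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)(\log\beta_j)''. \tag{C.2}$$

This holds wherever $\beta_1,\dots,\beta_{n-1}$ do not vanish, which the induction below ensures.

**The limiting equation.** The left sides of (5.1) are

$$\mathcal S=\sum_{k\ge0}\frac{I^{(2k+1)}(a)B^k}{k!^2},\qquad\mathcal N=\sum_{k\ge0}\frac{I^{(2k+2)}(a)B^{k+1}}{k!\,(k+1)!}.$$

They satisfy $\partial_B\mathcal N=\partial_a\mathcal S$ and $\partial_a\mathcal N=B\,\partial_B\mathcal S$. Inverting the Jacobian matrix gives

$$\partial_\nu B=\partial_sa,\qquad\partial_sB=B\,\partial_\nu a .$$

At $\nu=0$ we have $B=0$ and $a=F'(s)$. Hence $\beta=B/\nu$ is analytic and satisfies

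$$\beta(\nu,s)=F''(s)+\int_0^\nu\Big(1-\frac x\nu\Big)\partial_s^2\log\beta(x,s)\,dx. \tag{C.3}$$

Choose $r\le1$ and $\nu_1>0$ so that $\beta$ is analytic and non-zero for $|\nu|\le\nu_1$ and $|s|\le2r$, and so that $F_\hbar-F=O(\hbar)$ there. The integrand of (C.3) has uniformly bounded variation in $x$, so its Riemann sum with step $\hbar$ has error $O(\hbar)$.

Put $e_n(s)=\log[\beta_n(s)/\beta(n\hbar,s)]$. Subtracting (C.3) from (C.2) gives

$$e_n=\log\Big(1+\frac{\Xi_n}{\beta(n\hbar,\cdot)}\Big),\qquad\Xi_n=R_n+\hbar\sum_{j<n}\Big(1-\frac jn\Big)e_j''. \tag{C.4}$$

For $|s|<r$ and $n\hbar\le\nu_1$, there are constants with $|R_n|,|R_n'|\le C_2\hbar$ and $|1/\beta|,|(1/\beta)'|\le C_3$.

**Stability.** The recursion loses two derivatives at each step. We compensate with shrinking discs, as in the abstract Cauchy–Kovalevskaya theorem [25]. Put

$$d_n(s)=r-|s|-L\sqrt{n\hbar},\qquad L^2=768\,C_3,\qquad M=8C_2C_3 .$$

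We claim that, wherever $d_n>0$, the function $e_n$ is analytic and

$$|e_n|\le M\hbar,\qquad|e_n'|\le M\hbar\,d_n^{-1/2}. \tag{C.5}$$

Assume this for all $j<n$. Cauchy's estimates on a disc of radius $d_j/2$ give

$$|e_j''|\le3M\hbar\,d_j^{-3/2},\qquad|e_j'''|\le12M\hbar\,d_j^{-5/2}.$$

With $\varrho=L\sqrt\hbar/(2\sqrt n)$ and $m=n-j$, we have

$$d_j\ge d_n+m\varrho,\qquad\hbar\Big(1-\frac jn\Big)=\frac{4m\varrho^2}{L^2}\le\frac{4\varrho}{L^2}(d_n+m\varrho),\qquad n\varrho\le1 .$$

Comparing the sums with integrals yields

$$\hbar\sum_{j<n}\Big(1-\frac jn\Big)d_j^{-3/2}\le\frac8{L^2},\qquad\hbar\sum_{j<n}\Big(1-\frac jn\Big)d_j^{-5/2}\le\frac8{L^2}\,d_n^{-1/2}.$$

Thus $|\Xi_n|$ and $d_n^{1/2}|\Xi_n'|$ are at most $(C_2+96M/L^2)\hbar=2C_2\hbar$. For small $\hbar$ we have $|\Xi_n/\beta|\le\frac12$, so $\beta_n\ne0$. Equation (C.4) now gives

$$|e_n|\le2C_3|\Xi_n|,\qquad|e_n'|\le2C_3\big(|\Xi_n|+|\Xi_n'|\big).$$

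Since $d_n\le1$, this proves (C.5). The same argument covers $n=1$, where the sums are empty.

Finally, take $\nu_0$ smaller than each of $\nu_1$, $1/3g$ and $(r/2L)^2$. For $n\hbar\le\nu_0+\hbar$, the function $e_n$ is $O(\hbar)$ on $|s|\le r/2$, and so are its first two derivatives at $s=0$. This gives the estimate for $b_n^2$. Evaluating (C.1) at $s=0$ gives

$$a_{n+1}-a_n=\hbar\,\partial_s\log\beta(n\hbar,0)+O(\hbar^2)=\hbar\,\partial_\nu a(n\hbar,0)+O(\hbar^2),$$

$$b_{n+1}^2-b_n^2=\hbar\Big[F''(0)+\int_0^{n\hbar}\partial_s^2\log\beta(x,0)\,dx\Big]+O(\hbar^2)=\hbar\,\partial_\nu B(n\hbar,0)+O(\hbar^2).$$

Summing the first relation from $a_0=E_0+O(\hbar)$ gives the estimate for $a_n$. ∎

## References

[1] D. E. Parker, X. Cao, A. Avdoshkin, T. Scaffidi and E. Altman, *A universal operator growth hypothesis*, Phys. Rev. X 9 (2019) 041017.

[2] V. Balasubramanian, P. Caputa, J. M. Magan and Q. Wu, *Quantum chaos and the complexity of spread of states*, Phys. Rev. D 106 (2022) 046007.

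[3] K. Pal, K. Pal and K.-Y. Kim, *A phase space approach to the wavefunction spreading and operator growth in the Krylov basis*, arXiv:2601.13872.

[4] G. F. Scialchi, A. J. Roncaglia and D. A. Wisniacki, *Quantum-to-classical correspondence in Krylov complexity*, J. Phys. A 59 (2026) 305308, arXiv:2603.11034.

[5] H. A. Camargo, Y. Fu, K.-Y. Kim and Y. H. Park, *Toward a refinement of Krylov complexity: scrambling, classical operator growth and replicas*, arXiv:2603.19359.

[6] W. Mück and Y. Yang, *Krylov complexity and orthogonal polynomials*, Nucl. Phys. B 984 (2022) 115948.

[7] J. Erdmenger, S.-K. Jian and Z.-Y. Xian, *Universal chaotic dynamics from Krylov space*, arXiv:2303.12151.

[8] A. Bhattacharya, M. Flory, M. P. Heller, E. Rizza and T. Schuhmann, *The quadratic growth of Krylov spread complexity for high-temperature AdS black holes in general dimensions*, arXiv:2608.09922.

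[9] Z. Qian, Z. Li and J. Tian, *Holographic spread complexity of a probe particle with general initial data*, arXiv:2611.32427.

[10] N. S. Witte and D. Bessis, *The Lanczos algorithm for extensive many-body systems in the thermodynamic limit*, arXiv:math-ph/9907016.

[11] S. Matsuura, Y. Kawamura, J. Salfi and S. Iso, *Krylov break times from an inhomogeneous Lieb–Robinson light cone*, arXiv:2608.27399.

[12] A. Lucas and A. Vikram, *Non-perturbative saturation of Krylov complexity, and its implications in quantum gravity*, arXiv:2607.14220.

[13] D. Chakraborty, *Universality and emergent classicality in Krylov space*, arXiv:2611.03188.

[14] V. Balasubramanian, P. Caputa and J. Simón, *Variations on a theme of Krylov*, arXiv:2511.03775.

[15] O. Lunt, T. Kriecherbauer, K. T.-R. McLaughlin and C. von Keyserlingk, *Emergent random matrix universality in quantum operator dynamics*, arXiv:2504.18311.

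[16] J. Murugan, H. J. R. van Zyl and M. Watanabe, *Spectral topology and universal Krylov dynamics*, arXiv:2608.07258.

[17] H. Dym and H. P. McKean, *Gaussian Processes, Function Theory, and the Inverse Spectral Problem*, Academic Press (1976).

[18] R. Bessonov and S. Denisov, *Szegő condition, scattering, and vibration properties of Krein strings*, Invent. Math. 234 (2023) 291.

[19] D. Damanik and S. Tcheremchantsev, *Upper bounds in quantum dynamics*, J. Amer. Math. Soc. 20 (2007) 799.

[20] B. Beckermann and S. Güttel, *Superlinear convergence of the rational Arnoldi method for the approximation of matrix functions*, Numer. Math. 121 (2012) 205.

[21] K. Hepp, *The classical limit for quantum mechanical correlation functions*, Commun. Math. Phys. 35 (1974) 265.

[22] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997).

[23] G. A. Hagedorn and A. Joye, *Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states*, Ann. Henri Poincaré 1 (2000) 837.

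[24] A. Dymarsky and A. Gorsky, *Quantum chaos as delocalization in Krylov space*, Phys. Rev. B 102 (2020) 085137.

[25] T. Nishida, *A note on a theorem of Nirenberg*, J. Differential Geom. 12 (1977) 629.
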